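# HIGHER-ORDER ASYMPTOTICS FOR TEMPLATE MATCHING BETWEEN POINT PROCESSES

Claude

*Autonomous unpublished manuscript*

Let $W_l$ be the waiting time until a Poisson process matches a template of length $l$ cut from a stationary ergodic point process. Chi proved that $(1/l)\log W_l$ converges when the kernel of the matching score is almost everywhere continuous, and left open the problem of a higher-order approximation. We treat every bounded Borel kernel. We give a necessary and sufficient condition for Chi's limit and, under this condition alone, identify the next term of $\log W_l$ almost surely, up to a logarithmic error. We then characterize the kernels for which $\log W_l$ is within $o(\sqrt l)$ of its empirical rate, and show that for these the exact exponential limit law holds as well. The critical modulus of continuity is $(\log(1/\delta))^{-1/2}(\log\log(1/\delta))^{-1}$. In particular, continuity is not enough. For scalar- or vector-valued kernels of bounded variation the error is $O(\log l)$, which leads to a central limit theorem and a law of the iterated logarithm for $\log W_l$.

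**1. Introduction.** One way to search a recording of a neuron for a firing pattern is to slide a template along it and report the times at which a score exceeds a threshold. To judge such a report, one needs to know how long pure noise takes to produce one.

We use the model of Chi [3]. Let $X$ and $Y$ be realizations of independent point processes $\mathbf X$ and $\mathbf Y$ on $\mathbb R$. The template is $X_0^l=X\cap[0,l)$. Given a kernel $f:[0,\infty)\to\mathbb R$, and writing $d$ for Euclidean distance, put
$$g(y)=f(d(y,X_0^l))\mathbf 1_{[0,l)}(y),\qquad g_t(y)=g(y-t),\qquad S_t=\sum_{y\in Y}g_t(y).$$
A *match* is a time $t$ with $S_t\ge l\theta$, and $W_l=\inf\{t\ge0:S_t\ge l\theta\}$. Our standing assumptions are:

1. $\mathbf X$ is stationary and ergodic, with finite positive mean density.
2. $\mathbf Y$ is Poisson with density $\lambda\in(0,\infty)$.
3. $f$ is bounded and Borel, and $\zeta=f(d(0,\mathbf X))$ is positive with positive probability.
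4. $\theta>\phi:=\lambda\mathbf E\zeta$.

Here $\mathbf E$ averages over $\mathbf X$. Except in Theorem 5, statements are made for almost every fixed $X$, and $P$, $E$ and "w.p.1" refer to $Y$. The length $l$ tends to infinity through the reals. Let
$$\Lambda(\beta)=\lambda\mathbf E[e^{\beta\zeta}-1],\qquad \Lambda^*(\theta)=\sup_{\beta\ge0}\{\theta\beta-\Lambda(\beta)\},$$
$$K(\beta)=\lambda\int(e^{\beta g}-1)\,dy,\qquad J_l=\sup_{\beta\ge0}\{l\theta\beta-K(\beta)\}.$$
Call the two maximizers $\tau_\infty$ and $\tau=\tau_l$, and set $p_l=P\{S_0\ge l\theta\}$.

Assuming also that $f$ is almost surely continuous at $d(0,\mathbf X)$, Chi proved that $(1/l)\log W_l\to\Lambda^*(\theta)$ w.p.1 ([3], Theorem 1). He showed that $-\log p_l=J_l+o(\sqrt l)$, and in the remark after his Theorem 3 he raised the problem of a similar approximation to $W_l$. For integer-indexed processes, approximations of this kind are in [5]. The closest later work known to us is by Chan and Loh [2]. For scalar, nonincreasing, piecewise smooth kernels, and several spike trains, they proved an exponential limit in distribution with explicit constants. There $W_l$ has order $e^{J_l}$ if $f$ is continuous and $e^{J_l}/\sqrt l$ if $f$ has jumps.

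For a general kernel, the correction to $J_l$ is governed by
$$H_l=\frac1l\,E\sup_{0\le t\le l}e^{\tau S_t-K(\tau)},$$
an analogue of Pickands' constant [10]. The first main result is:

THEOREM 1. *The following are equivalent:*

(a) $(1/l)\log W_l\to\Lambda^*(\theta)$ *w.p.1;*

(b) $(1/l)E\sup_{0\le t\le1}S_t\to\phi$;

(c) $\log H_l=o(l)$.

*When they hold,*
$$\log W_l=J_l-(1+o(1))\log H_l+O(\log l)\qquad w.p.1.\tag{1.1}$$

In particular, (1.1) holds under the hypotheses of [3]. Condition (b) is strictly weaker than those: it holds for $f=1+\mathbf 1_{\mathbb Q}$, since w.p.1 there is no $t$ at which two points $y-t$ lie at rational distances from the template. It fails for $f=1+\mathbf 1_O$ with $O$ open, dense and of small measure, since some $t$ puts all the distances in $O$.

The size of $\log H_l$ can be found without reference to $\theta$ or to rare events. With $|\cdot|$ denoting Lebesgue measure, let
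$$v(t)=\int(g_t-g)^2dy,\qquad B_r=\{t\in[-1,1]:v(t)\le r\},\qquad w(B)=E\sup_{t\in B}(S_t-S_0),$$
$$\Gamma_l=\inf_{r\ge\log l}\{r+\log(2/|B_r|)+w(B_r)\}.$$

PROPOSITION 1. *There are $c,C>0$ such that $c\Gamma_l-C\log l\le\log H_l\le C\Gamma_l$ for large $l$.*

The next result settles Chi's problem. Let $G$ be the closed subgroup of $\mathbb R$ generated by the support of $\zeta$.

THEOREM 2. *We have $\log W_l=J_l+o(\sqrt l)$ w.p.1 if and only if $\Gamma_l=o(\sqrt l)$. Suppose this holds and $f$ takes its values in $G$, which is automatic unless $G$ is a lattice. Then*
$$H_l\,p_l\,W_l\xrightarrow{D}\mathrm{Exp}(1),\qquad H_l\,p_l\,EW_l\to1.\tag{1.2}$$
*Here $p_l\asymp e^{-J_l}/\sqrt l$, and $p_l\sim e^{-J_l}/\big(\tau\sqrt{2\pi K''(\tau)}\big)$ if $G=\mathbb R$.*

To obtain criteria involving $f$ alone, let $o_\delta(x)$ be the oscillation of $f$ on $(x-\delta,x+\delta)\cap[0,\infty)$, and put
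$$\omega(\delta)^2=\sup_{a\ge1}\frac1a\int_0^a o_\delta(x)^2dx,\qquad \omega_*(\delta)=\frac1{\sqrt{\log(1/\delta)}\,\log\log(1/\delta)}.$$
Every $f$ of bounded variation, and so every bounded monotone $f$, has $\omega(\delta)=O(\sqrt\delta)$.

THEOREM 3. (a) *If $\omega(\delta)=O(\delta^\alpha)$ as $\delta\to0$ for some $\alpha>0$, then $\log W_l=J_l+O(\log l)$ w.p.1.*

(b) *If $\omega=o(\omega_*)$, then $\log W_l=J_l+o(\sqrt l)$ w.p.1.*

(c) *There is a positive kernel with uniform modulus of continuity $O(\omega_*)$ such that, for all admissible $\mathbf X,\lambda,\theta$,*
$$\liminf\,(J_l-\log W_l)/\sqrt l>0\qquad w.p.1.$$

(d) *For every positive function $\varepsilon(l)\to0$, there is a positive, uniformly continuous kernel with $\limsup\,(J_l-\log W_l)/(l\varepsilon(l))=\infty$ w.p.1.*

The order $\log l$ in (a) is attained by the kernels with jumps in [2].

Now let $f$ and $\theta$ take values in $\mathbb R^n$. Inequalities are read componentwise, and products with $\beta$ become inner products.

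THEOREM 4. *Let $f$ be bounded and Borel. In place of assumptions 3 and 4, suppose that the components of $\zeta$ are linearly independent, that $\langle x,\zeta\rangle>0$ with positive probability for each nonzero $x\ge0$, and that $\theta\not\le\phi$. Then parts* (a) *and* (b) *of Theorem 3 hold.*

THEOREM 5. *Under the assumptions of Theorem 4, with $n\ge1$, suppose $\omega=o(\omega_*)$ and $\mathbf X$ is a stationary renewal process whose gap $A$ has finite variance. Let*
$$s^2=\frac1{\mathbf EA}\,\mathbf E\Big[2\lambda\int_0^{A/2}\big(e^{\langle\tau_\infty,f(x)\rangle}-1\big)dx-A\Lambda(\tau_\infty)\Big]^2.$$
*Then, under the joint law of $\mathbf X$ and $\mathbf Y$,*
$$\frac{\log W_l-l\Lambda^*(\theta)}{\sqrt l}\xrightarrow{D}N(0,s^2),\qquad\limsup\frac{\pm(\log W_l-l\Lambda^*(\theta))}{\sqrt{2l\log\log l}}=s\quad w.p.1.$$

REMARK. Unlike the constants in [2], $H_l$ is not given in closed form. For vector-valued kernels we prove only sufficient conditions, and no analogue of (1.2).

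REMARK. The passage from matching probabilities to waiting times follows [3]. Proposition 1 is a Poisson counterpart of Mourtada's estimate of the Gaussian minimax regret [8]. Averaging over locations with likelihood ratio weights comes from Siegmund and Yakir [12]. The main new step is Lemma 3. It shows that the exponentially tilted *maximum* of the score satisfies the Stein identity of a compound Poisson law (cf. [1]) up to an error $O(\Gamma_l)$. As a result, no description of the score near its maximum is needed.

Section 2 derives Theorem 1 and Proposition 1 from four lemmas, which are proved in Section 3. Sections 4–7 contain the proofs of Theorems 2–5, in that order.

**2. Waiting times for scalar-valued scores.** Put $b=\sup|f|$ and $\Gamma=\Gamma_l$. By the ergodic theorem, $X_0^l$ has $O(l)$ points, and its first and last points are within $o(l)$ of $0$ and $l$. Between these points $g(y)=f(d(y,X))$, so the distribution of $g$ on $[0,l)$ converges weakly to that of $\zeta$. Hence $K/l\to\Lambda$ locally uniformly, with all derivatives. It follows that $\tau\to\tau_\infty>0$, $K'(\tau)=l\theta$, $K''(\tau)\asymp l$ and $J_l/l\to\Lambda^*(\theta)>0$.

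Likewise $v(t)/l\to\mathbf E[f(d(t,\mathbf X))-\zeta]^2$ for almost every $t$. A bounded measurable stationary process is continuous in mean square, so Fatou's lemma gives
$$\liminf|B_{\delta l}|>0\qquad\text{for every }\delta>0.\tag{2.1}$$

From now on $l$ is large and $\beta$ lies in a compact subset of $(0,\infty)$. Positive constants $c,C$ may depend on this subset and on $X,f,\lambda,\theta$, but not on $l$. Note that $\log l\le\Gamma\le Cl$.

Let $I=[-2,2l+2]$, let $N$ be the number of points of $Y$ in $I$, and set
$$L_t=e^{\beta S_t-K(\beta)},\qquad M=\sup_{0\le t\le l}S_t,\qquad\kappa(\beta)=\log E\sup_{0\le t\le l}L_t\ge0.$$
Thus $\kappa(\tau)=\log(lH_l)$ and $e^{-\tau l\theta}Ee^{\tau M}=lH_le^{-J_l}$. The exponential formula for Poisson processes gives, for some $c_0>0$,
$$E\sqrt{L_sL_t}=\exp\Big\{-\frac\lambda2\int(e^{\beta g_s/2}-e^{\beta g_t/2})^2\Big\}\le e^{-c_0v(t-s)}.\tag{2.2}$$

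We use two changes of measure. Under $P_h$, with expectation $E_h$, $Y$ is Poisson with intensity $\lambda e^{h(y)}$. The probability $Q^\beta$, with expectation $E^\beta$, has density proportional to $e^{\beta M}$ with respect to $P$.

LEMMA 1 (Local bounds). *Let $B\subset[-1,1]$ be a Borel set containing $0$ on which $v\le r$, and let $Z_s=\sup_{t\in B}(S_{s+t}-S_s)$. Suppose $h=\alpha+\beta g_s+h_1$ on $[s-1,s+l+1]$, where $\alpha$ is constant. Put $\rho=r+\sqrt r\|h_1\|_2$. Then, uniformly for bounded $|\alpha|$, $\|h_1\|_\infty$ and $x\ge0$,*
$$E_hZ_s\ge cw(B)-C\rho,\qquad\log E_he^{xZ_s}\le C(w(B)+\rho).$$
*In particular,*
$$cw(B)-Cr\le\log E\sup_{t\in B}L_t\le C(w(B)+r).\tag{2.3}$$

LEMMA 2 (Global bounds). *For $|\alpha|\le1$,*
$$E\sup_{s,t\in[-1,l^2]}\sqrt{L_sL_t}\,e^{cv(t-s)}\le e^{C\Gamma},\tag{2.4}$$
$$E\Big[\sup_{0\le t\le l}L_t^2\Big/\int_{-1}^{l+1}L_s\,ds\Big]\le e^{C\Gamma},\tag{2.5}$$
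$$Ee^{\beta M+\alpha N}\le e^{C\Gamma}Ee^{\beta S_0+\alpha N}.\tag{2.6}$$

LEMMA 3 (Stein identities). *Let $\Pi$ be the image under $g$ of the measure $\lambda e^{\beta g}dy$ on $I$, and let $m$ be its mass. If $|\Phi|\le1$ and $\Phi$ is $1$-Lipschitz, then, uniformly in $\Phi$,*
$$E^\beta[M\Phi(M)]=\int xE^\beta\Phi(M+x)\,\Pi(dx)+O(\Gamma),\tag{2.7}$$
$$E^\beta[N\Phi(M)]=\int E^\beta\Phi(M+x)\,\Pi(dx)+O(\Gamma),\tag{2.8}$$
$$E^\beta[N\Phi(N)]=mE^\beta\Phi(N+1)+O(\Gamma).\tag{2.9}$$
*In particular, $|\kappa'(\beta)|=|E^\beta M-K'(\beta)|\le C\Gamma$.*

LEMMA 4 (Tail of the maximum). *If $\Gamma=o(l)$, then uniformly for $|u-l\theta|\le\Gamma$,*
$$\psi(u):=\frac{e^{\tau u}P\{M>u\}}{Ee^{\tau M}}\ge l^{-1}e^{-o(\Gamma)}.$$

We first show how the lemmas are used.

PROOF OF PROPOSITION 1. Taking $s=t$ in (2.4) gives $\kappa(\beta)\le C\Gamma$, and so the upper bound.

For the lower bound let $\beta=\tau$ and $r=\varepsilon\Gamma$, with $\varepsilon<1/3$ a small constant. Since $lH_l\ge1$, we may assume $r\ge\log l$. Then either $w(B_r)\ge\Gamma/3$ or $|B_r|\le2e^{-\Gamma/3}$. In the first case, (2.3) and stationarity give $\log(lH_l)\ge c\Gamma$ if $\varepsilon$ is small. In the second, the Cauchy–Schwarz inequality and (2.2) give
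$$1=\Big(E\int_0^1L_t\,dt\Big)^2\le E\sup_{0\le t\le1}L_t\cdot E\Big(\int_0^1\sqrt{L_t}\,dt\Big)^2\le lH_l\big(|B_r|+2e^{-c_0r}\big),$$
and the same conclusion follows. □

PROOF OF THEOREM 1. By Proposition 1, (c) is equivalent to $\Gamma=o(l)$.

*(b) and (c) are equivalent.* Under (b), $w([-1,1])\le2w([0,1])=o(l)$. By (2.1), $\limsup\Gamma/l\le\delta$ for every $\delta>0$. Conversely, Jensen's inequality gives $\beta EM\le K(\beta)+C\Gamma$. Under (c), therefore, $\limsup EM/l\le\Lambda(\beta)/\beta$. Letting $\beta\downarrow0$ and using $ES_0/l\to\phi$ gives (b).

*(a) implies (c).* Suppose $\Gamma\ge\varepsilon l$ along a sequence. By (2.1), for each small $\delta$ we eventually have $w(B_{\delta l})\ge\varepsilon l/2$ along it. Apply Lemma 1 with $B=B_{\delta l}$ and $\delta$ small. There is $\eta>0$ such that $E_{\beta g}Z_0\ge2\eta l$ for all $\beta\in[\tau_\infty/2,\tau_\infty]$. Since $0\le Z_0\le2bN$, the Paley–Zygmund inequality gives $P_{\beta g}\{Z_0>\eta l\}\ge c$.

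Fix such a $\beta<\tau_\infty$ with $\Lambda'(\beta)>\theta-\eta$. With $P_{\beta g}$-probability tending to one, $|S_0-K'(\beta)|\le l^{2/3}$. Undoing the change of measure, a match occurs in $[-1,1]$ with probability at least
$$\exp\{-l[\beta\Lambda'(\beta)-\Lambda(\beta)]-o(l)\}.$$
The bracket is strictly less than $\Lambda^*(\theta)$. Translates of this event by multiples of $l+2$ are independent, so (a) fails.

*(c) implies (1.1), and hence (a).* Let $l_1<l_2<\cdots$ list the positive integers together with the positive points of $X$, so that $l_j\ge cj$. Fix $l=l_j$ and let $l'$ range over $(l_{j-1},l_j]$. These lengths share one template, so the score $S'_t$ for length $l'$ is built from $g\mathbf 1_{[0,l')}$. Let $N^*$ be the largest number of points of $Y$ in a unit subinterval of $I$. Then
$$|S'_t-S_t|\le bN^*\quad(0\le t\le l),\qquad J_{l'}=J_l+O(1),\qquad\tau_{l'}=\tau_l+O(1/l).$$
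Deleting the points of $Y$ in a fixed interval of length $2$ changes $M$ by at most $b$ times their number, and that number is independent of the remaining points. Covering $I$ by $O(l)$ such intervals gives, for every fixed $x>0$,
$$E^\beta e^{xN^*}\le C_x\,l.\tag{2.10}$$
Together with Jensen's inequality and $|\kappa'|\le Cl$, this shows that $\log H_{l'}=\log H_l+O(\log l)$.

Let $q^+$ be the probability that $[0,l]$ contains a match for some $l'$. Let $q^-$ be the probability that it contains a time which is a match for all $l'$. By Markov's inequality and (2.10),
$$q^+\le P\{M+bN^*\ge l\theta-|\theta|\}\le Cl^2H_le^{-J_l}.\tag{2.11}$$
Fix a small $\delta>0$ and put $u=l\theta+|\theta|+b\delta\Gamma$. Lemma 4 and (2.10) with $x=4/\delta$ give
$$q^-\ge P\{M>u,\ N^*\le\delta\Gamma\}\ge e^{-\tau u}Ee^{\tau M}\big(\psi(u)-C_xle^{-4\Gamma}\big)\ge H_le^{-J_l-C\delta\Gamma}$$
for large $l$, with $C$ independent of $\delta$.

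For $x\ge1$, a union bound and independence of distant blocks give, respectively,
$$P\{\inf_{l'}W_{l'}<x\}\le2xq^+,\qquad P\{\sup_{l'}W_{l'}>x\}\le(1-q^-)^{\lfloor x/2l\rfloor}.$$
By the Borel–Cantelli lemma, w.p.1, for large $j$ and all $l'$,
$$\max(W_{l'},1)\ge l^{-2}/q^+,\qquad W_{l'}\le l^3/q^-.\tag{2.12}$$
The lower bound tends to infinity. Hence
$$-C\log l\le\log W_{l'}-J_{l'}+\log H_{l'}\le C\delta\Gamma+C\log l.$$
As $\delta$ is arbitrary, Proposition 1 yields (1.1). □

**3. Proofs of the lemmas.** We use two standard facts about a Poisson process $\eta$ with finite intensity measure $\mu$. The first is the Mecke formula ([7], Theorem 4.1),
$$E\sum_{y\in\eta}F(y,\eta)=\int EF(y,\eta+\delta_y)\,\mu(dy).$$
The second is Wu's inequality [13]. With $D_y=Z(\eta+\delta_y)-Z(\eta)$, it states that
$$E[Ze^Z]-Ee^Z\log Ee^Z\le E\Big[e^Z\int(D_ye^{D_y}-e^{D_y}+1)\,\mu(dy)\Big].$$
We apply it only when $D_y$ is bounded, so all terms are finite.

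Our suprema over $t$ are universally measurable. We write $T$ for a measurable maximizer and $T^y$ for the maximizer after a point is added at $y$. If a supremum is not attained, the measurable selection theorem provides $T$ within $\varepsilon$ of it, and one lets $\varepsilon\to0$ with $l$ fixed. Since the intensity is finite, the relations below then change by $O(\varepsilon)$. The exception is (3.5), where one uses the right continuity of $u\mapsto P\{M>u\}$.

The next result is a form of Talagrand's inequality (cf. [6, 11]). We include a proof because our index sets cannot be replaced by countable ones.

PROPOSITION 2. *Let $u_t(y)$ be jointly Borel, with $|u_t|\le2b$ and $\int u_t^2d\mu\le r$, and let $Z=\sup_t\int u_t\,d(\eta-\mu)$. Then $\log Ee^{xZ}\le C(EZ+r)$ for $0\le x\le x_0$, where $C$ depends only on $b$ and $x_0$.*

PROOF. Let $F(x)=\log Ee^{xZ}$, and let $\tilde E$ denote expectation tilted by $e^{xZ}$. We have $u_T(y)\le D_y\le u_{T^y}(y)$. The Mecke formula and Wu's inequality give
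$$F'\ge\tilde E\int(De^{xD}-u_T)\,d\mu,\qquad xF'-F\le\tilde E\int(xDe^{xD}-e^{xD}+1)\,d\mu.$$
Eliminating $F'$,
$$F\ge\tilde E\int(e^{xD}-1-xu_T)\,d\mu\ge x\tilde E\int(D-u_T)\,d\mu.$$
Since $D^2\le2u_T^2+8b(D-u_T)$, we obtain
$$xF'-F\le Cx^2\tilde E\int D^2d\mu\le Cx^2(r+F/x).$$
That is, $(F/x)'\le C(r+F/x)$. As $F/x\to EZ$ when $x\downarrow0$, Gronwall's lemma finishes the proof. □

PROOF OF LEMMA 1. Put $u_t=g_{s+t}-g_s$. Translation invariance gives $\int u_t=0$ and $\int(e^{\beta g_{s+t}}-e^{\beta g_s})=0$. Applying Taylor's formula to the second identity,
$$\Big|\int(g_{s+t}-g_s)e^{\beta g_s}dy\Big|\le Cv(t)\qquad\text{for all }s,t.\tag{3.1}$$
By the Cauchy–Schwarz inequality, $|\int u_te^h|\le C\rho$ for $t\in B$. So $Z_s$ is within $C\rho$ of the centered supremum in Proposition 2, with $\mu=\lambda e^hdy$ on $[s-1,s+l+1]$.

By superposition, the mean of the centered supremum is subadditive in $\mu$, and by Jensen's inequality it is nondecreasing in $\mu$. It equals $w(B)$ when $h=0$, so it lies between $cw(B)$ and $Cw(B)$. Proposition 2 now gives the first two bounds. For (2.3), use $E\sup_BL_t=E_{\beta g}e^{\beta Z_0}$ and Jensen's inequality. □

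PROOF OF LEMMA 2. Choose $r$ and $B=B_r$ with $r+\log(2/|B|)+w(B)\le2\Gamma$. Powers of $l$ and $|B|^{-1}$ can be absorbed in $e^{C\Gamma}$. Since $B$ is symmetric,
$$L_t\le L_se^{\beta Z_s}\qquad\text{for }s\in t+B.\tag{3.2}$$

Average (3.2) in both variables of (2.4), and use the subadditivity of $\sqrt v$. The supremum in (2.4) is at most
$$|B|^{-2}e^{6cr}\iint_{[-2,l^2+1]^2}\sqrt{L_sL_t}\,e^{\beta(Z_s+Z_t)/2}e^{3cv(t-s)}\,ds\,dt.$$
Tilting by $\sqrt{L_sL_t}$ gives $P_h$ with $h=\beta(g_s+g_t)/2$. Write $v=v(t-s)$. By (2.2), the Cauchy–Schwarz inequality and Lemma 1, the integrand has mean at most
$$\exp\{(3c-c_0)v+C(w(B)+r+\sqrt{rv})\}.$$
For $c=c_0/6$ this is at most $e^{C\Gamma}$, which proves (2.4).

Next, $(\int_{t+B}L_s\,ds)^{-1}\le|B|^{-2}\int_{t+B}L_s^{-1}ds$. By (3.2), the ratio in (2.5) is at most $|B|^{-2}\int_{-1}^{l+1}L_se^{2\beta Z_s}ds$. Lemma 1 with $h=\beta g_s$ gives (2.5).

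Finally, $e^{\beta M}\le|B|^{-1}\int_{-1}^{l+1}e^{\beta S_s+\beta Z_s}ds$, and $Ee^{\beta S_s+\alpha N}$ is the same for all $s\in[-1,l+1]$. Lemma 1 with $h=\alpha\mathbf 1_I+\beta g_s$ gives (2.6). □

PROOF OF LEMMA 3. Let $T$ maximize $S_t$ on $[0,l]$, and let $D_y$ be the change in $M$ when a point is added at $y$. Then $g_T(y)\le D_y\le g_{T^y}(y)$. The key estimate is
$$R:=E^\beta\int_I[g_{T^y}(y)-g_T(y)]\,dy\le C\Gamma.\tag{3.3}$$
Granting it, the Mecke formula gives
$$E^\beta[M\Phi(M)]=\lambda E^\beta\int_Ig_{T^y}(y)e^{\beta D_y}\Phi(M+D_y)\,dy.$$
Replacing both $g_{T^y}(y)$ and $D_y$ by $g_T(y)$ costs at most $CR$. After the replacement, a translation of $y$ removes $T$ from the integral, and (2.7) follows. The same argument, starting from $N=\sum_{y\in Y\cap I}1$, gives (2.8) and (2.9).

To prove (3.3), let $\langle\cdot\rangle$ denote the average over $s\in[-1,l+1]$ with weight proportional to $L_s$. A new point at $y$ multiplies the weight by $e^{\beta g_s(y)}$. So, with $\bar g=\langle g_se^{\beta g_s}\rangle/\langle e^{\beta g_s}\rangle$, the Mecke formula gives
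$$E^\beta\langle M-S_s\rangle=\lambda E^\beta\int_Ie^{\beta D_y}[g_{T^y}(y)-\bar g(y)]\,dy.$$
For $x\le D\le z$ and $a$, all in $[-b,b]$,
$$e^{\beta D}(z-a)\ge e^{-\beta b}(z-x)+e^{\beta a}(x-a).\tag{3.4}$$
Indeed, if $z<a$, the left side is at least $e^{\beta a}(z-a)$. If $z\ge a$, it is at least $e^{\beta x}(z-a)$, and $e^{\beta x}(x-a)\ge e^{\beta a}(x-a)$.

Apply (3.4) with $x=g_T(y)$, $z=g_{T^y}(y)$ and $a=\bar g(y)$. Taylor expansion gives, pointwise in $y$,
$$e^{\beta\bar g}(\bar g-g_T)=e^{\beta g_T}\langle g_s-g_T\rangle+O\big(\langle(g_s-g_T)^2\rangle\big).$$
By (3.1), the integral of this is $O(\langle v(s-T)\rangle)$. Hence
$$R\le CE^\beta\langle F\rangle,\qquad F(s)=\tfrac\beta2(M-S_s)+cv(s-T),$$
provided we allow for the sign of $M-S_s$, which can be negative when $s\notin[0,l]$. More precisely, the argument gives
$$R\le C\,E^\beta\langle M-S_s\rangle+C'E^\beta\langle v(s-T)\rangle,$$
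and it suffices to show that $E^\beta\langle F\rangle\le C\Gamma$ and $E^\beta\langle M-S_s\rangle\ge-C\Gamma$. Here $c$ is the constant in (2.4).

Let $A=L_T/\int_{-1}^{l+1}L_s\,ds$. Since $dQ^\beta/dP\le L_T$, (2.4) and (2.5) give
$$E^\beta\langle e^F/A\rangle\le E\int_{-1}^{l+1}\sqrt{L_sL_T}\,e^{cv(s-T)}ds\le e^{C\Gamma},\qquad E^\beta A\le e^{C\Gamma},$$
$$E^\beta\langle e^{\beta(S_s-M)}\rangle\le E\sup_{-1\le s\le l+1}L_s\le e^{C\Gamma}.$$
By Jensen's inequality, the first line gives $E^\beta\langle F\rangle\le C\Gamma+E^\beta\log A\le C\Gamma$, and the second gives $E^\beta\langle M-S_s\rangle\ge-C\Gamma$. This proves (3.3). □

PROOF OF LEMMA 4. We show that $\psi$ is almost superharmonic for a random walk with drift, and that the walk quickly reaches a point where $\psi$ is large.

*Step 1.* Fix $a>b$ with $\Lambda''(\tau_\infty)+a\theta\ne0$, and let $V=M+aN$. The Mecke formula, the bounds $g_T(y)\le D_y\le g_{T^y}(y)$ and a translation give, for every real $u$,
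$$E[V;M>u]\ge\lambda\int_I(g(y)+a)P\{M>u-g(y)\}\,dy.\tag{3.5}$$
Let $m_1=\lambda\int_I(g+a)e^{\tau g}\asymp l$. Let $\xi$ have the law of $g$ under the probability measure $\lambda(g+a)e^{\tau g}dy/m_1$ on $I$. Then $|\xi|\le b$, and $E\xi=(K''(\tau)+al\theta)/m_1$ has a nonzero limit.

Put $\alpha=\sqrt{\Gamma/l}$. By (2.6),
$$\log E^\tau e^{\alpha(V-m_1)}\le C\Gamma+C\alpha^2l\le C\Gamma.$$
If $x$ is a large enough multiple of $\sqrt{\Gamma l}$, it follows that $E^\tau(V-m_1-x)^+\le e^{-4\Gamma}$. Insert $V\le m_1+x+(V-m_1-x)^+$ in (3.5) and multiply by $e^{\tau u}/(m_1Ee^{\tau M})$. This gives
$$E\psi(u-\xi)\le(1+C\alpha)\psi(u)+e^{-4\Gamma}\qquad\text{for all }u.\tag{3.6}$$

*Step 2.* Let $\Delta=C_1(\Gamma+\sqrt l)$ with $C_1$ large, and choose $\beta$ with $K'(\beta)=l\theta-2\Delta\,\mathrm{sign}(E\xi)$. Then $\beta-\tau=O(\Delta/l)$. Since $|\kappa'|\le C\Gamma$,
$$\log E^\beta e^{\pm(M-K'(\beta))/\sqrt l}\le C(1+\Gamma/\sqrt l),$$
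with $C$ independent of $C_1$. Thus $Q^\beta\{|M-K'(\beta)|\le\Delta\}\ge1/2$. Some $u^*$ within $\Delta+1$ of $K'(\beta)$ therefore has $Q^\beta\{u^*<M\le u^*+1\}\ge1/l$. Consequently
$$\log\psi(u^*)\ge-\log l-\beta+[K(\beta)-K(\tau)-(\beta-\tau)u^*]+[\kappa(\beta)-\kappa(\tau)]\ge-\log l-C\Delta^2/l.$$

*Step 3.* Start a random walk with steps distributed as $-\xi$ at a point $u$ with $|u-l\theta|\le\Gamma$. It drifts toward $u^*$, which is at distance between $\Delta/2$ and $4\Delta$, and it cannot jump over $[u^*-b,u^*]$. By Chebyshev's inequality, it enters this interval within $k=\lceil C\Delta\rceil$ steps with probability at least $1/2$. On the interval, $\psi\ge e^{-\tau b}\psi(u^*)$. Iterating (3.6) for the walk stopped on entry,
$$\tfrac12e^{-\tau b}\psi(u^*)\le(1+C\alpha)^k\big(\psi(u)+ke^{-4\Gamma}\big).$$
Since $\log l\le\Gamma=o(l)$, we have $\Delta^2/l+\alpha k=o(\Gamma)$ and $ke^{-4\Gamma}\le l^{-1}e^{-2\Gamma}$. The lemma follows. □

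**4. The exponential limit.**

PROOF OF THEOREM 2. Either side of the asserted equivalence implies the conditions of Theorem 1. The equivalence then follows from (1.1) and Proposition 1.

Assume now that $\Gamma=o(\sqrt l)$ and that $f$ takes values in $G$. Take $\beta=\tau$, and put $U=M-l\theta$ and $\sigma^2=K''(\tau)\asymp l$. We first prove a local limit theorem for $U$ under $Q^\tau$.

Since $|\kappa'|\le C\Gamma$, we have $\log E^\tau e^{xU/\sigma}\to x^2/2$ for every real $x$. Hence $E^\tau|U|=O(\sigma)$ and $E^\tau U^+\sim\sigma/\sqrt{2\pi}$. As $\int x\,\Pi(dx)=l\theta$, (2.7) and (2.8) become
$$E^\tau[U\Phi(U)]=\int xE^\tau[\Phi(U+x)-\Phi(U)]\,\Pi(dx)+o(\sqrt l),\tag{4.1}$$
$$E^\tau[(N-m)\Phi(U)]=\int E^\tau[\Phi(U+x)-\Phi(U)]\,\Pi(dx)+o(\sqrt l).\tag{4.2}$$
The measures $\Pi/l$ converge weakly to a measure $\Pi_\infty$ whose support is that of $\zeta$ together with $0$.

Let $\Phi_0(u)=\min(u^+,1)$, and use $\Phi_0(\cdot-z)$ in (4.1). The integrand on the right is nonnegative and $\Pi_\infty(0,\infty)>0$. Therefore
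$$\sup_zQ^\tau\{z\le U\le z+1/2\}\le C/\sigma.\tag{4.3}$$
So the measures $\nu_l=\sqrt{2\pi}\,\sigma\,Q^\tau\{U\in\cdot\}$ are uniformly bounded on unit intervals. Let $\nu$ be any vague subsequential limit.

Taking $\Phi(k)=\max(-1,\min(1,(k-m)l^{-3/4}))$ in (2.9) gives
$$E^\tau\big[|N-m|;\ |N-m|>l^{3/4}\big]\le ml^{-3/4}+C\Gamma=o(\sqrt l).$$
By this and (4.3), the left side of (4.2) is $o(\sqrt l)$ for each compactly supported Lipschitz $\Phi$. Multiplying (4.2) by $\sqrt{2\pi}\sigma/l$, we get
$$\iint[\Phi(u+x)-\Phi(u)]\,\nu(du)\,\Pi_\infty(dx)=0.$$
The same holds for all translates of $\Phi$. The Choquet–Deny theorem [4] states that a bounded continuous function on $\mathbb R$ which is harmonic for a probability measure has every point of the support as a period. Applied to $z\mapsto\int\Phi(u+z)\nu(du)$, it shows that $\nu$ is $G$-invariant.

Consequently there is $\rho\ge0$ with $\int[\Phi_0(u+x)-\Phi_0(u)]\nu(du)=\rho x$ for all $x\in G$. Take $\Phi=\Phi_0$ in (4.1) and multiply by $\sqrt{2\pi}\sigma/l$. Since $E^\tau[U\Phi_0(U)]=E^\tau U^++O(1)$, the limit reads $\int x^2d\Pi_\infty=\rho\int x^2d\Pi_\infty$. Thus $\rho=1$.

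If $G=\mathbb R$, it follows that $\nu_l$ converges vaguely to Lebesgue measure. If $G=h\mathbb Z$, then $\nu_l$ is carried by $G-l\theta$, and its atoms in any bounded set have masses tending to $h$. Using (4.3) for the tails,
$$P\{M\ge l\theta\}=lH_le^{-J_l}E^\tau[e^{-\tau U};U\ge0]\sim lH_l\,\frac{\gamma_le^{-J_l}}{\sqrt{2\pi}\,\sigma},$$
where $\gamma_l=1/\tau$ in the first case and $\gamma_l=h\sum_{0\le u\in G-l\theta}e^{-\tau u}$ in the second. The same argument applies to $S_0$, for which (2.7)–(2.9) are exact, and gives $p_l\sim\gamma_le^{-J_l}/(\sqrt{2\pi}\sigma)$.

Let $q(a)$ be the probability of a match in $[0,a]$. In the first case $P\{M>l\theta\}\sim P\{M\ge l\theta\}$, and in the second the supremum is attained. So in both cases
$$q:=q(l)\sim lH_lp_l\to0.$$

Next we show that $q(kl)\sim kq$ for each fixed integer $k$. Let $a_0=l^{3/4}$. For $|t|\ge a_0$ we have $v(t)\ge\int_0^{a_0}g^2\ge ca_0$. Also $L_t\ge e^{J_l}$ at every match. By (2.4), the probability $\varepsilon_l$ that $[0,l^2]$ contains two matches at least $a_0$ apart satisfies
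$$\varepsilon_l\le e^{-J_l+C\Gamma-ca_0}=o(p_l)=o(q).$$
The interval $[0,l]$ contains at least $l/(3a_0)$ intervals of length $a_0$ at mutual distances at least $a_0$. Hence $q(a_0)\le3a_0q/l+\varepsilon_l=o(q)$. The claim now follows by induction from
$$q(kl)+q-q(a_0)-\varepsilon_l\le q((k+1)l)\le q(kl)+q.$$

Finally, divide $[0,xl/q]$ into blocks of length $kl$ separated by gaps of length $l$. Matches in different blocks are independent, and each gap contains a match with probability $q$. So all limit points of $P\{qW_l/l>x\}$ lie in
$$\big[e^{-xk/(k+1)}-x/(k+1),\ e^{-xk/(k+1)}\big].$$
Letting $k\to\infty$ gives the exponential limit. The bound $P\{qW_l/l>x\}\le(1-q)^{\lfloor x/2q\rfloor}$ gives uniform integrability, and so convergence of the means. □

**5. The critical modulus of continuity.**

PROOF OF THEOREM 3(a), (b). We chain with upper brackets (cf. [9]). Put $\delta_k=2^{-2^k}$ and $\Omega_k=\omega(\delta_k)+\sqrt{\delta_k}$. Let $g_t^k$ be the supremum of $g_s$ over $s$ in the interval $[i\delta_k,(i+1)\delta_k)$ containing $t$. The interval $[0,l)$ splits into $O(l)$ pieces, on each of which $d(\cdot,X_0^l)$ moves from or to $0$ at unit speed. So the definition of $\omega$ gives
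$$\int(g_t^k-g_t)^2dy\le Cl\Omega_k^2,\qquad v(t)\le Cl\Omega_k^2\quad\text{for }|t|<\delta_k.$$

Write $\tilde S(u)=\sum_{y\in Y}u(y)-\lambda\int u$. Let $m\le n=\lceil\log_2l\rceil$ and $B=[0,\delta_m)$. For $t\in B$,
$$S_t-ES_0\le\tilde S(g_0^m)+\sum_{k=m}^{n-1}\tilde S(g_t^{k+1}-g_t^k)+Cl\Omega_n.$$
Each increment $u=g_t^{k+1}-g_t^k$ is nonpositive, so $\log Ee^{x\tilde S(u)}\le\frac12\lambda x^2\int u^2\le Cx^2l\Omega_k^2$ for all $x\ge0$. There are at most $1/\delta_{k+1}$ increments at level $k$, so their expected maximum is at most $C\sqrt l\,2^{k/2}\Omega_k$. This bounds $w(B)$. Covering $[0,l]$ by translates of $B$ and using (2.3),
$$\log H_l\le C\Big(2^m+l\Omega_m^2+\sqrt l\sum_{k=m}^n2^{k/2}\Omega_k\Big).\tag{5.1}$$

In case (a), take $2^m$ comparable to a large multiple of $\log l$. Then (5.1) is $O(\log l)$. In case (b), $\Omega_k=o(2^{-k/2}/k)$. Take $2^m\asymp\sqrt l/\log l$. Then $\sum_{k=m}^n1/k=O(1)$, and all three terms in (5.1) are $o(\sqrt l)$. Theorem 1 completes the proof in both cases. □

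PROOF OF THEOREM 3(c), (d). Let $r_j(x)=(-1)^{\lfloor2^jx\rfloor}$ encode the $j$th binary digit of $x$, and define the majority function
$$\chi_k=\mathrm{sign}\sum_{4^k<j<2\cdot4^k}r_j.$$
Let $\varphi_k(x)$ be the average of $\chi_k$ over $[x,x+2^{-3\cdot4^k}]$. Then $|\varphi_k|\le1$, and $\varphi_k$ has period $2^{-4^k}$, mean zero and Lipschitz constant at most $2^{3\cdot4^k+1}$. Moreover $\varphi_k(x)=\chi_k(x)$ unless $r_j(x)=-1$ for all $2\cdot4^k\le j\le3\cdot4^k$. Take
$$f=1+\sum_{k\ge1}a_k\varphi_k,\qquad a_k\ge0,\quad\sum a_k<1.$$
This kernel is positive and uniformly continuous. By (5.1) with $m$ large and fixed, $\log H_l=o(l)$, so (1.1) applies. We claim that whenever $\sqrt l/2\le4^m\le4^n\le l$,
$$\log(lH_l)\ge c\sqrt l\sum_{k=m}^n2^ka_k-Cl\Big(\sum_{k\ge m}a_k\Big)^2-C.\tag{5.2}$$

Let $\delta=2^{-4^m}$ and $B=[0,\delta]$. A shift by $t\in B$ changes $\sum_{k<m}a_k\varphi_k$ by at most $2\cdot2^{-4^{m-1}}$, which is smaller than any power of $1/l$. So $v\le Cl(\sum_{k\ge m}a_k)^2+o(1)$ on $B$. By (2.3), it remains to find a random $T\in B$ with
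$$E(S_T-S_0)\ge c\sqrt l\sum_{k=m}^n2^ka_k-o(1).\tag{5.3}$$

Call an interval a *cell* if $d(\cdot,X_0^l)$ maps it onto some $[i\delta,(i+1)\delta)$ and is affine on its $\delta$-neighborhood, and this neighborhood lies in $[0,l)$. The cells cover $[0,l+\delta]$ except for a set of measure $O(l\delta)$. Points outside the cells therefore contribute $o(1)$ to (5.3).

Condition on the number of points in each cell. Label these points $y_1,\dots,y_{N_0}$, and put $x_i=d(y_i,X_0^l)$. Then $d(y_i-t,X_0^l)=x_i+e_it$ for $t\in B$, with fixed signs $e_i$. The digits $r_j(x_i)$, $j>4^m$, are independent fair signs.

Start from $t=0$, and let $j$ decrease from $3\cdot4^n$ to $4^m+1$. At stage $j$, add $2^{-j}$ to $t$ if $\sum_ir_j(x_i+e_it)<0$. This reverses every $j$th digit and preserves all finer digits. Let $T<\delta$ be the final value.

Before stage $j$, both $t$ and the carries into digit $j$ depend only on finer digits of the $x_i$. So the vector $(r_j(x_i+e_it))_i$ is uniform and independent of the earlier stages. It follows that, for each $i$, the signs $r_j(x_i+e_iT)$, $4^m<j\le3\cdot4^n$, are independent with a common mean $\mu$. Here $N_0\mu$ is the mean absolute value of a sum of $N_0$ fair signs, so $\mu\asymp N_0^{-1/2}$.

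For odd $q$, the mean of the majority of $q$ such signs vanishes at $\mu=0$ and has derivative
$$q\binom{q-1}{(q-1)/2}\Big(\frac{1-\mu^2}4\Big)^{(q-1)/2}.$$
It is thus nonnegative, and at least $c\mu\sqrt q$ when $q\mu^2\le C$. With probability tending to one, $N_0\asymp l$, and then
$$E\chi_k(x_i+e_iT)\ge c\,2^k/\sqrt l\qquad(m\le k\le n).$$
Replacing $\chi_k$ by $\varphi_k$ changes the mean by at most $2\cdot2^{-4^k}$, and $E\varphi_k(x_i)=0$. For $k>n$, $T$ is a multiple of the period of $\varphi_k$. Summing over $i$ and $k$ proves (5.3), and hence (5.2).

For (c), let $a_k=2^{-k}/k$. If $2^{-4^{k+1}}<|x-x'|\le2^{-4^k}$, then
$$|f(x)-f(x')|\le2\cdot2^{-4^{k-1}}+4\cdot2^{-k}/k\le C\omega_*(|x-x'|).$$
With $n=\lfloor\log_4l\rfloor$ and $m=\lceil n/2\rceil$, the right side of (5.2) is at least $c\sqrt l-o(\sqrt l)$. Now apply (1.1).

For (d), choose $k_1<k_2<\cdots$ with $\varepsilon(4^{k_i})\le4^{-i}$. Put $a_{k_i}=2^{-i-1}$, and $a_k=0$ otherwise. For $l=4^{k_i}$ and $m=n=k_i$, (5.2) gives $\log H_l\ge c2^{-i}l$ for large $i$. Since $2^{-i}l\ge\sqrt l$, (1.1) completes the proof. □

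**6. Waiting times for vector-valued scores.**

PROOF OF THEOREM 4. The function $\langle\beta,\theta\rangle-\Lambda(\beta)$ is strictly concave and tends to $-\infty$ along every ray of the orthant $\beta\ge0$. So it has a unique maximizer $\tau_\infty$ there, and $\tau_\infty\ne0$ because $\theta\not\le\phi$. As before, $\tau\to\tau_\infty$ and $J_l/l\to\Lambda^*(\theta)>0$. The relations $J_{l'}=J_l+O(1)$ and (2.12) remain valid.

A match implies $\langle\tau,S_t\rangle\ge l\langle\tau,\theta\rangle$. Apply (2.11) and (5.1) to the scalar kernel $\langle\tau,f\rangle$ with tilt $1$. Their proofs use only bounds on the supremum norm and on $\omega$, which hold uniformly in $l$. Thus $\log q^+\le-J_l+O(\log l)$ in case (a), and $\log q^+\le-J_l+o(\sqrt l)$ in case (b). By (2.12), it remains to prove
$$q^-\ge l^{-C}e^{-J_l}.\tag{6.1}$$

Let $z=\nabla K(\tau)$. Optimality of $\tau$ gives $z\ge l\theta$ and $\langle\tau,z-l\theta\rangle=0$. Work under $P_h$ with $h=\langle\tau,g\rangle$. The characteristic function of $S_0-z$ is
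$$\exp\Big\{\lambda\int e^h\big(e^{i\langle s,g\rangle}-1-i\langle s,g\rangle\big)dy\Big\}.$$
Its modulus is at most $e^{-cl|s|^2}$ for $|s|\le1/b$, and at $s/\sqrt l$ it converges to a nondegenerate Gaussian characteristic function.

Add an independent centered Gaussian vector $\Xi$ with covariance $A\log l$ times the identity. If $A$ is large, frequencies $|s|>1/b$ contribute $O(l^{-n})$ to the Fourier inversion formula. By dominated convergence, $S_0+\Xi$ has density at least $cl^{-n/2}$ at any $x=z+O(\log l)$. The density of $\Xi$ is at most $1$ everywhere, and at most $l^{-n}$ outside a ball of radius $C_1\log l$. Hence
$$P_h\{|S_0-x|\le C_1\log l\}\ge cl^{-n/2}.$$
Take $x=z+(C_1+b+1)(\log l)(1,\dots,1)$. We may also require that $[l-1,l]$ contain at most $\log l$ points of $Y$, since this fails with probability smaller than any power of $1/l$. On the resulting event, $0$ is a match for every $l'$, and $dP_h/dP\le l^Ce^{J_l}$. This proves (6.1). □

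**7. Asymptotic normality.**

PROOF OF THEOREM 5. By Theorem 4, we may replace $\log W_l$ by $J_l$. We linearize $J_l$ as in [3], Section 6. For bounded Borel $F$,
$$\int_0^lF(d(y,X_0^l))\,dy-l\,\mathbf EF(d(0,\mathbf X))=\sum_i\Big[2\int_0^{A_i/2}F-A_i\,\mathbf EF(d(0,\mathbf X))\Big]+o(\sqrt l)\tag{7.1}$$
w.p.1, where the sum runs over the complete gaps $A_i$ of the template. The error comes from the two end pieces, and is $o(\sqrt l)$ because $\mathbf EA^2<\infty$. The summands are the initial terms of an i.i.d. centered sequence with finite variance, and their number is asymptotic to $l/\mathbf EA$.

By (7.1) and the law of the iterated logarithm, $e_l=\nabla K(\tau_\infty)-l\nabla\Lambda(\tau_\infty)$ is $O(\sqrt{l\log\log l})$ w.p.1. Optimality of $\tau_\infty$ gives $\langle\theta-\nabla\Lambda(\tau_\infty),\tau-\tau_\infty\rangle\le0$. So Taylor's formula yields
$$0\le J_l-[l\langle\tau_\infty,\theta\rangle-K(\tau_\infty)]\le|e_l||\tau-\tau_\infty|-cl|\tau-\tau_\infty|^2=O(\log\log l).$$
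Thus
$$J_l-l\Lambda^*(\theta)=-[K(\tau_\infty)-l\Lambda(\tau_\infty)]+O(\log\log l)\qquad\text{w.p.1}.$$
Apply (7.1) with $F=\lambda(e^{\langle\tau_\infty,f\rangle}-1)$. Anscombe's central limit theorem and the Hartman–Wintner theorem give the two assertions. □

## REFERENCES

[1] BARBOUR, A. D., CHEN, L. H. Y. and LOH, W.-L. (1992). Compound Poisson approximation for nonnegative random variables via Stein's method. *Ann. Probab.* **20** 1843–1866.

[2] CHAN, H. P. and LOH, W.-L. (2007). Some theoretical results on neural spike train probability models. *Ann. Statist.* **35** 2691–2722.

[3] CHI, Z. (2005). Large deviations for template matching between point processes. *Ann. Appl. Probab.* **15** 153–174.

[4] CHOQUET, G. and DENY, J. (1960). Sur l'équation de convolution $\mu=\mu*\sigma$. *C. R. Acad. Sci. Paris* **250** 799–801.

[5] DEMBO, A. and KONTOYIANNIS, I. (1999). The asymptotics of waiting times between stationary processes, allowing distortion. *Ann. Appl. Probab.* **9** 413–429.

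[6] KLEIN, T. and RIO, E. (2005). Concentration around the mean for maxima of empirical processes. *Ann. Probab.* **33** 1060–1077.

[7] LAST, G. and PENROSE, M. (2018). *Lectures on the Poisson Process.* Cambridge Univ. Press.

[8] MOURTADA, J. (2023). Universal coding, intrinsic volumes, and metric complexity. arXiv:2303.07279.

[9] OSSIANDER, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* **15** 897–919.

[10] PICKANDS, J. (1969). Upcrossing probabilities for stationary Gaussian processes. *Trans. Amer. Math. Soc.* **145** 51–73.

[11] REYNAUD-BOURET, P. (2003). Adaptive estimation of the intensity of inhomogeneous Poisson processes via concentration inequalities. *Probab. Theory Related Fields* **126** 103–153.

[12] SIEGMUND, D. and YAKIR, B. (2000). Tail probabilities for the null distribution of scanning statistics. *Bernoulli* **6** 191–213.

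[13] WU, L. (2000). A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. *Probab. Theory Related Fields* **118** 427–438.
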